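\documentclass[a4paper,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\mx}{m_{\max}}

\begin{document}

\title{Fitting flavour symmetries with exact bounds:\\
the case of approximate neutrino mass textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\chi^2$ fits in which any number of linear relations among the entries of the Majorana neutrino mass matrix hold approximately. The global minimum over the Majorana phases follows from one scalar equation, and the resulting penalty is a convex function of the squared masses. We then settle the stability of all the 50 forbidden zero textures, with no restriction on the mass scale. Exactly nine can be made compatible with oscillation data by arbitrarily small perturbations. The other 41 need at least $8.2$~meV in the normal ordering and $4.1$~meV in the inverted one. We also show that any three entries of the matrix, added in quadrature, are at least as large as the standard deviation of the masses in the electron neutrino, and that this bound is attained. If the sum of the masses is below $0.12$~eV, every forbidden texture, $F_1$ and $F_3$ included, must be broken by at least $3.6$~meV.
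\end{abstract}

\maketitle

\section{Introduction}

The masses and mixings of the leptons are now measured with good precision, but no principle is known that explains them. A simple hypothesis is that some entries of the neutrino mass matrix vanish in the basis of diagonal charged leptons. Seven textures with two zeroes can describe oscillation data \cite{FGM,Xing,FXZ}, and recent analyses find that only two, $A_1$ and $A_2$, also pass the stronger cosmological limits \cite{Kitagawa,Denton}. In a model, however, the zeroes are rarely exact, since they are filled by symmetry breaking or by radiative corrections \cite{HKL}. To discard a model one has to know how far its texture is from the data.

Alcaide, Salvado and Santamaria \cite{ASS} addressed this question by adding a quadratic penalty for each zero to the oscillation $\chi^2$ and sampling the nine parameters of the matrix. They found that the forbidden two-zero textures of types $D$ and $E$ survive no perturbation of the size they tried, $1$~meV, while those of type $F$, in particular $F_1$ and $F_3$, could become allowed. Related numerical minimizations were performed by Dighe and Sahu \cite{DS}, who included sums of three entries, and by Grimus and Ludl \cite{GL1,GL2}. For a single entry the Majorana phases can be eliminated with the triangle inequality \cite{MR,GL2}, but already for two entries ref.~\cite{GL2} resorted to $2\times10^5$ random starts per minimization. Patterns of small entries associated with quasi-degenerate spectra have also been studied \cite{Akhmedov,FS,CR,GL3}. A scan can exhibit a good fit, but it cannot prove that there is none, and it covers only a finite range of masses.

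Here we show that the Majorana phases can be eliminated exactly for any number of relations, with any correlations among their tolerances, and that what remains is convex in the squared masses. The convexity rests on a known property of $3\times3$ correlation matrices \cite{CV,LT}, which to our knowledge has not been used in this context. We then answer the stability question for all forbidden textures, with two to six zeroes. Every number below is obtained by substitution in an explicit formula, and no scan is involved.

Section~\ref{sec:tex} sets the notation and lists the textures. The method is derived in section~\ref{sec:method}, and the forbidden textures are analysed in section~\ref{sec:analysis}. Section~\ref{sec:limits} adds the limits on the absolute mass scale, and section~\ref{sec:concl} summarizes the results.

\section{The zero textures}\label{sec:tex}

For three Majorana neutrinos we write
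\begin{equation}
M=V\,\diag(x_1,x_2,x_3)\,V^T,\qquad x=(m_1e^{i\alpha_1},\,m_2e^{i\alpha_2},\,m_3),
\end{equation}
\begin{equation}
V=\begin{pmatrix}
c_{13}c_{12}&c_{13}s_{12}&s_{13}e^{-i\delta}\\
-c_{23}s_{12}-s_{23}s_{13}c_{12}e^{i\delta}&c_{23}c_{12}-s_{23}s_{13}s_{12}e^{i\delta}&s_{23}c_{13}\\
s_{23}s_{12}-c_{23}s_{13}c_{12}e^{i\delta}&-s_{23}c_{12}-c_{23}s_{13}s_{12}e^{i\delta}&c_{23}c_{13}
\end{pmatrix}.
\end{equation}
The matrix $H=MM^\dagger=V\diag(m_i^2)V^\dagger$ is independent of $\alpha_{1,2}$. We denote by $m_\ell$ and $\mx$ the smallest and the largest mass, and put $\Delta_{ij}=m_i^2-m_j^2$. In the normal ordering (NO) $\Delta_{\rm atm}=\Delta_{31}$, and in the inverted one (IO) $\Delta_{\rm atm}=|\Delta_{32}|$.

All numerical bounds will hold throughout the box
\begin{gather}
0.28\le s_{12}^2\le0.34,\quad 0.020\le s_{13}^2\le0.025,\quad 0.40\le s_{23}^2\le0.60,\quad \delta\ \text{arbitrary},\nonumber\\
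71\le\Delta_{21}/\mathrm{meV}^2\le79,\qquad 2400\le\Delta_{\rm atm}/\mathrm{meV}^2\le2650.\label{box}
\end{gather}
It contains the $3\sigma$ intervals of the first JUNO measurement \cite{JUNO} for $s_{12}^2$ and $\Delta_{21}$, and those of NuFIT 6.0 \cite{NuFIT} for the other parameters. Any smaller region obeys the same lower bounds. The box is invariant under $\theta_{23}\to90^\circ-\theta_{23}$, $\delta\to\delta+180^\circ$, which exchanges $\mu$ and $\tau$ in the moduli of $V$ and $M$. In it we have
\begin{equation}
|\Delta_{31}|,|\Delta_{32}|\ge2321\meV^2,\qquad \mx\ge48.98\meV,\qquad m_2-m_1\le0.182\,|m_3-m_1|,\label{aux}
\end{equation}
and, for IO,
\begin{equation}
m_1\ge48.17\meV,\qquad m_2\le1.017\,m_1.\label{auxIO}
\end{equation}
To check the last inequality of eq.~\eqref{aux}, write the ratio of the two differences as $(\Delta_{21}/|\Delta_{31}|)\,(m_1+m_3)/(m_1+m_2)$. The second factor is at most $m_3/m_2\le\sqrt{\Delta_{31}/\Delta_{21}}$ for NO and at most 1 for IO.

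A texture is a non-empty set $T$ of independent entries which are required to vanish, so there are 63 textures. We measure the breaking of $T$ by
\begin{equation}
\epsilon_T^2=\min_{\alpha_1,\alpha_2}\sum_{ab\in T}|M_{ab}|^2 ,\label{eps}
\end{equation}
which can only grow when entries are added to $T$. Oscillation data allow the six one-zero textures and the seven pairs
\begin{gather*}
A_1=\{ee,e\mu\},\quad A_2=\{ee,e\tau\},\quad C=\{\mu\mu,\tau\tau\},\\
B_1=\{e\tau,\mu\mu\},\quad B_2=\{e\mu,\tau\tau\},\quad B_3=\{e\mu,\mu\mu\},\quad B_4=\{e\tau,\tau\tau\}.
\end{gather*}
We call the other 50 forbidden. They fall into two groups. The first consists of the textures that contain at least one of
\begin{gather}
D_1=\{\mu\mu,\mu\tau\},\quad D_2=\{\tau\tau,\mu\tau\},\quad R=\{ee,e\mu,e\tau\},\nonumber\\
E_1=\{ee,\mu\mu\},\quad E_2=\{ee,\tau\tau\},\quad E_3=\{ee,\mu\tau\}.\label{stable}
\end{gather}
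The second consists of
\begin{gather}
F_1=\{e\mu,e\tau\},\quad F_2=\{e\mu,\mu\tau\},\quad F_3=\{e\tau,\mu\tau\},\quad G_0=\{e\mu,e\tau,\mu\tau\},\nonumber\\
G_1=\{e\mu,e\tau,\mu\mu\},\quad G_2=\{e\mu,e\tau,\tau\tau\},\quad G_3=\{e\mu,\mu\mu,\tau\tau\},\quad G_4=\{e\tau,\mu\mu,\tau\tau\},\nonumber\\
L=\{e\mu,e\tau,\mu\mu,\tau\tau\}.\label{nine}
\end{gather}
Indeed, take a texture outside the first group. If it contains $ee$, it is $\{ee\}$, $A_1$ or $A_2$. If it contains $\mu\tau$, it is $\{\mu\tau\}$, $F_2$, $F_3$ or $G_0$. Otherwise it is one of the 15 non-empty subsets of $L$. These 22 textures are the 13 allowed ones and the nine in eq.~\eqref{nine}, so the first group has 41 members. Note that $G_0$ is the diagonal matrix and $L$ is the matrix that conserves $L_\mu-L_\tau$.

\section{The method}\label{sec:method}

Suppose that a model predicts $r=0$, where $r$ is any list of complex linear combinations of the entries of $M$, and let the tolerances be described by a positive definite Hermitian matrix $\Lambda$. We take
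\begin{equation}
\chi^2=\chi^2_{\rm data}+r^\dagger\Lambda^{-1}r .\label{chi}
\end{equation}
The function of ref.~\cite{ASS} is the case of two entries and diagonal $\Lambda$. At fixed $V$ the penalty is $x^\dagger Qx$, where $Q$ is a positive semidefinite $3\times3$ matrix.\footnote{If the relations are not invariant under rephasing of the charged leptons, those phases are kept in $V$.} Assuming that $\chi^2_{\rm data}$ does not depend on the Majorana phases, we need
\begin{equation}
P(s)=\min_{|x_i|^2=s_i}x^\dagger Qx,\qquad s=(m_1^2,m_2^2,m_3^2).
\end{equation}
An overall phase of $x$ is irrelevant here, so this is the minimum over $\alpha_1$ and $\alpha_2$.

\subsection{Majorana phases}

Define $a_k\ge0$ and angles $\psi_k$ by
\[
a_1e^{i\psi_1}=-Q_{23}x_2^*x_3,\qquad a_2e^{i\psi_2}=-Q_{31}x_3^*x_1,\qquad a_3e^{i\psi_3}=-Q_{12}x_1^*x_2 ,
\]
so that $x^\dagger Qx=\sum_iQ_{ii}m_i^2-2\sum_ka_k\cos\psi_k$. If some $a_k$ vanishes, the remaining angles can be set to zero. Otherwise, relabel so that $a_1$ is the smallest, and let $\Phi=|\arg(-Q_{12}Q_{23}Q_{31})|\in[0,\pi]$. Then the global minimum is
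\begin{equation}
P=\sum_iQ_{ii}m_i^2-2\left[a_1\cos\psi+\sqrt{a_2^2-a_1^2\sin^2\psi}+\sqrt{a_3^2-a_1^2\sin^2\psi}\right],\label{Pexact}
\end{equation}
where $\psi$ is the smallest root in $[0,\pi]$ of
\begin{equation}
g(\psi)\equiv\psi+\arcsin\frac{a_1\sin\psi}{a_2}+\arcsin\frac{a_1\sin\psi}{a_3}=\Phi .\label{root}
\end{equation}

To prove this, note that the only restriction on the angles is, after reversing all their signs if necessary, $\sum_k\psi_k=\Phi$ modulo $2\pi$. Take angles in $(-\pi,\pi]$ that maximize $\sum_ka_k\cos\psi_k$. Since $\sum_k|\psi_k|\ge\Phi$, we can replace them by their moduli and scale them down until they add up to $\Phi$, without lowering any cosine. Exchanging angles so that the largest goes with $a_1$ does not lower the sum either. Hence there is a maximum with $0\le\psi_{2},\psi_3\le\pi/2$ and $\sum_k\psi_k=\Phi$. Stationarity makes the three numbers $a_k\sin\psi_k$ equal, which gives eqs.~\eqref{Pexact} and \eqref{root} with $\psi=\psi_1$.

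For $0<k\le1$ the derivative of $\arcsin(k\sin\psi)$ is $k\cos\psi/\sqrt{1-k^2+k^2\cos^2\psi}$, which does not increase on $[0,\pi]$. Thus $g$ is concave, with $g(0)=0$ and $g(\pi)=\pi$, and the root is unique for $\Phi<\pi$. As $\Phi\to\pi$ it tends to the smallest root of $g=\pi$, so that case follows by continuity.

\subsection{Masses}

Although $x^\dagger Qx$ is minimized over a torus, \emph{$P$ is a convex function of the squared masses}. To see this we show that
\begin{equation}
P(s)=\min\{\mathrm{Tr}\,QX:\ X\ge0,\ X_{ii}=s_i\},\label{sdp}
\end{equation}
using the dimension count known from the theory of correlation matrices \cite{CV,LT}. The Hermitian matrices $X$ in eq.~\eqref{sdp} form a compact convex set, so the minimum is reached at an extreme point. Write that point as $X=BB^\dagger$, where $B$ has $n$ independent columns. If $n\ge2$, the Hermitian $n\times n$ matrices have real dimension $n^2>3$, so there is a Hermitian $Z\ne0$ for which $BZB^\dagger$ has zero diagonal. For small $t$, $X$ is then the midpoint of the two admissible matrices $B(1\pm tZ)B^\dagger$, a contradiction. Therefore $X=xx^\dagger$, which proves eq.~\eqref{sdp}. The sum of matrices admissible for $s$ and $s'$ is admissible for $s+s'$, and so
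\begin{equation}
P(s+s')\le P(s)+P(s'),\qquad P(ts)=tP(s)\quad(t\ge0).\label{subadd}
\end{equation}
This implies convexity.

The term $\chi^2_{\rm data}$ is itself convex in $s$ when the errors on the splittings and on the $\beta$-decay observable $\sum_i|V_{ei}|^2m_i^2$ are Gaussian. A given ordering and an upper limit on $m_\ell$ select a convex set of $s$. In that case, at fixed $V$ and with the phases eliminated, every local minimum of $\chi^2$ is global and every confidence region for $m_\ell$ is an interval. A global search is needed only in the parameters of $V$.

Convexity also provides a certificate for the minimum, of the type used in phase synchronization \cite{BBS}. At a point with all $s_i>0$, $P$ has a supporting plane, and by homogeneity this plane passes through the origin. So there are real numbers $y_i$ with
\begin{equation}
P(s')\ge\sum_iy_is_i'\quad\text{for all }s',\label{cert}
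\end{equation}
and equality at $s'=s$. Equation~\eqref{cert} is equivalent to $Q-\diag(y)\ge0$. Equality forces $(Q-\diag(y))x=0$ at the minimizing $x$, that is, $y_i=(Qx)_i/x_i$. A claimed minimum can thus be verified by checking the positivity of one $3\times3$ matrix, and it then yields a lower bound for every other spectrum.

The restriction to three neutrinos is essential. With four, take the penalty
\[
\left|x_3-(x_1+x_2)/\sqrt2\right|^2+\left|x_4-(x_1+ix_2)/\sqrt2\right|^2 .
\]
Then $P$ vanishes at $s=(2,0,1,1)$ and at $s=(0,2,1,1)$. It does not vanish at the midpoint, where $x_1^*x_2$ would need unit modulus and zero real and imaginary parts.

\subsection{Stability}

Now fix $V$ and the splittings. Let $d_i=m_i^2-m_\ell^2$ and $\kappa=P(1,1,1)$, and let $q$ be the largest eigenvalue of $Q$. The function $\sqrt{x^\dagger Qx}$ is a seminorm bounded by $\sqrt q\,|x|$, and $0\le m_i-m_\ell\le d_i/2m_\ell$. Changing the moduli of $x$ from $m_\ell$ to $m_i$ at fixed phases therefore gives
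\begin{equation}
\left|\sqrt P-\sqrt\kappa\,m_\ell\right|\le\frac{\sqrt q\,|d|}{2m_\ell}.\label{dich}
\end{equation}
There are only two possibilities for a set of relations that cannot hold exactly.

If $\kappa>0$, then $P$ grows as $\kappa m_\ell^2$ and, being continuous, has a strictly positive minimum. The exclusion withstands small perturbations.

If $\kappa=0$, then $P$ is non-increasing in $m_\ell$ by eq.~\eqref{subadd}, and it tends to zero. Any tolerance, however small, admits a solution at large enough $m_\ell$.

The second case occurs precisely when the relations are satisfied by some
\begin{equation}
S=V\,\diag(e^{i\varphi_1},e^{i\varphi_2},e^{i\varphi_3})\,V^T.\label{S}
\end{equation}
This is a symmetric unitary matrix, the form taken by exactly degenerate Majorana masses \cite{BRS}.

\section{Analysis of the forbidden textures}\label{sec:analysis}

We now let all the parameters vary in the box, with $m_\ell$ arbitrary. The results are expressed through the standard deviation of the masses in the flavour state $a$,
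\begin{equation}
\sigma_a^2=\sum_i|V_{ai}|^2m_i^2-\Big(\sum_i|V_{ai}|^2m_i\Big)^2=\sum_{i<j}|V_{ai}|^2|V_{aj}|^2(m_i-m_j)^2 ,\label{sigma}
\end{equation}
and through $\epsilon_0^2=\Delta_{21}s_{12}^2c_{13}^2+\Delta_{31}s_{13}^2$, which for NO satisfies $8.2\meV\le\epsilon_0\le9.7\meV$. We will prove three statements.

\begin{enumerate}
\item[(I)] The 41 textures of the first group are stable. They satisfy $\epsilon_T\ge0.08\,\mx$ and
\begin{equation}
\epsilon_T\ge\epsilon_0\ge8.2\meV\quad(\text{NO}),\qquad \epsilon_T\ge4.1\meV\quad(\text{IO}).\label{I}
\end{equation}
The bound $\epsilon_0$ is attained, and the constant for IO is within $10\%$ of the best one.

\item[(II)] The nine textures in eq.~\eqref{nine} are unstable: in both orderings the infimum of $\epsilon_T$ is zero. All of them satisfy $\epsilon_T\ge\sigma_e$, with equality for $F_1$.

\item[(III)] Every texture with three or more zeroes satisfies $\epsilon_T\ge\sigma_e$, in both orderings. For each $m_\ell\ge47\meV$, equality is reached in the box by $G_1$ and by $G_2$.
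\end{enumerate}

Several cases reduce to one row of $M$. The squared moduli in row $a$ add up to $H_{aa}$, and the maximum of $|M_{ab}|$ over the phases is $\sum_im_i|V_{ai}||V_{bi}|$. So, if $T$ consists of the two entries of row $a$ other than $ab$, Lagrange's identity gives
\begin{equation}
\epsilon_T^2=H_{aa}-\Big(\sum_im_i|V_{ai}||V_{bi}|\Big)^2=\sum_{i<j}\big(m_i|V_{ai}||V_{bj}|-m_j|V_{aj}||V_{bi}|\big)^2 .\label{row}
\end{equation}

\subsection{$F$ textures}

Taking $b=a$ in eq.~\eqref{row} we obtain
\begin{equation}
\epsilon_{F_1}=\sigma_e,\qquad\epsilon_{F_2}=\sigma_\mu,\qquad\epsilon_{F_3}=\sigma_\tau .
\end{equation}
Since $m_i-m_j=\Delta_{ij}/(m_i+m_j)$, each $\sigma_a$ decreases with $m_\ell$, and
\begin{equation}
\frac{h_a}{2\mx}\le\sigma_a\le\frac{h_a}{2m_\ell},\qquad h_a^2=\sum_{i<j}|V_{ai}|^2|V_{aj}|^2\Delta_{ij}^2 .\label{h}
\end{equation}
All three textures are therefore unstable for every $V$. The pair $F_2$, $F_3$ is exchanged by $\mu\leftrightarrow\tau$, so over the box $F_2$ is exactly as fragile as $F_3$.

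For $F_1$ the minimum is at $\alpha_1=\alpha_2=-2\delta$. This correlation, and the scaling of the breaking as $1/m_\ell$, were found in ref.~\cite{ASS} for nearly degenerate masses. We see that the correlation gives the exact minimum for every spectrum, and eq.~\eqref{h} fixes the coefficient.

To compare the three textures, note that a standard deviation obeys the triangle inequality and is unchanged by a common shift. Splitting $(0,m_2-m_1,m_3-m_1)$ into its two non-zero components gives
\begin{equation}
\Big|\,\sigma_a-|m_3-m_1|\,|V_{a3}|\sqrt{1-|V_{a3}|^2}\,\Big|\le\tfrac12(m_2-m_1).\label{tri}
\end{equation}
The factor $|V_{a3}|\sqrt{1-|V_{a3}|^2}$ is below $0.157$ for $a=e$ and above $0.487$ for $a=\mu,\tau$. With eq.~\eqref{aux},
\begin{equation}
\sigma_e\le0.25\,|m_3-m_1|,\qquad\sigma_\mu,\sigma_\tau\ge0.39\,|m_3-m_1| .\label{cmp}
\end{equation}

\subsection{$D$ textures}

By symmetry it suffices to treat $D_1$, which is eq.~\eqref{row} with $a=\mu$, $b=e$.

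For NO we keep the terms with $j=3$. Their sum is the squared norm of the two-component vector with entries $m_3|V_{\mu3}||V_{ei}|-s_{13}m_i|V_{\mu i}|$, $i=1,2$. By the triangle inequality,
\begin{equation}
\epsilon_{D_1}\ge(s_{23}c_{13}^2-s_{13})\,m_3\ge0.457\,m_3>22\meV .
\end{equation}

For IO we keep the term $i=1$, $j=2$. We use $m_2\ge m_1$ together with $|V_{\mu2}|\ge c_{23}c_{12}-s_{23}s_{13}s_{12}$ and $|V_{\mu1}|\le c_{23}s_{12}+s_{23}s_{13}c_{12}$, and find
\begin{equation}
\epsilon_{D_1}\ge m_1c_{13}\,(c_{23}\cos2\theta_{12}-s_{23}s_{13}\sin2\theta_{12})\ge0.0852\,m_1>4.1\meV .\label{DIO}
\end{equation}
The coefficient is smallest at $s_{12}^2=0.34$, $s_{13}^2=0.025$, $s_{23}^2=0.6$. At that corner, with $\delta=0$, $\Delta_{21}=79\meV^2$, $\Delta_{\rm atm}=2400\meV^2$ and $m_3=6.5\meV$, eq.~\eqref{row} gives $\epsilon_{D_1}=4.49\meV$. Hence the constant in eq.~\eqref{DIO} cannot be raised by $10\%$.

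\subsection{$E$ and $R$ textures}

For $R$ the sum in eq.~\eqref{eps} is $H_{ee}$. For NO this gives $\epsilon_R^2=m_1^2+\epsilon_0^2$, so $\epsilon_0$ is reached at $m_1=0$, and also $\epsilon_R\ge s_{13}m_3\ge0.14\,m_3$. For IO it gives $\epsilon_R\ge c_{13}m_1$.

For the $E$ textures in IO, the usual bound on the double beta decay mass suffices:
\begin{equation}
|M_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3\ge0.28\,m_1>13\meV .\label{eeIO}
\end{equation}

For NO each of the two entries can vanish separately, so we need a joint inequality. Put
\[
N_{11}=c_{12}^2x_1+s_{12}^2x_2,\qquad N_{22}=s_{12}^2x_1+c_{12}^2x_2,\qquad N_{12}=s_{12}c_{12}(x_2-x_1),
\]
and $W=c_{13}^2x_3+s_{13}^2e^{2i\delta}N_{11}$. Then
\begin{align}
M_{ee}&=c_{13}^2N_{11}+s_{13}^2e^{-2i\delta}x_3,\nonumber\\
M_{\mu\mu}&=s_{23}^2W+c_{23}^2N_{22}-\sin2\theta_{23}\,s_{13}e^{i\delta}N_{12},\nonumber\\
M_{\tau\tau}&=c_{23}^2W+s_{23}^2N_{22}+\sin2\theta_{23}\,s_{13}e^{i\delta}N_{12},\label{entries}\\
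M_{\mu\tau}&=s_{23}c_{23}(W-N_{22})-\cos2\theta_{23}\,s_{13}e^{i\delta}N_{12}.\nonumber
\end{align}
The Majorana phases cancel in the difference $|N_{22}|^2-|N_{11}|^2=\Delta_{21}\cos2\theta_{12}$. Therefore $|N_{22}|\le|N_{11}|+5.9\meV$. We also have $|N_{12}|\le m_2$.

Let $Y$ be any of $M_{\mu\mu}$, $M_{\tau\tau}$, $M_{\mu\tau}$. The coefficients of $W$ and $N_{22}$ in $Y$ have moduli between $0.4$ and $0.6$, so
\[
|Y|\ge0.39\,m_3-0.615\,|N_{11}|-0.159\,m_2-3.54\meV .
\]
The first line of eq.~\eqref{entries} gives $0.975\,|N_{11}|\le|M_{ee}|+0.025\,m_3$. Combining the two,
\begin{equation}
|Y|+0.631\,|M_{ee}|\ge0.374\,m_3-0.159\,m_2-3.54\meV .\label{joint}
\end{equation}
For $u>v\ge0$ one has $um_3-vm_2\ge\sqrt{(u^2-v^2)\Delta_{32}}$, because the difference of the squares of the two sides is $(um_2-vm_3)^2$. The right side of eq.~\eqref{joint} is thus at least $12.76\meV$. By eq.~\eqref{aux} it is also at least $0.142\,m_3$. The Cauchy--Schwarz inequality bounds the left side by $1.183\sqrt{|Y|^2+|M_{ee}|^2}$. Hence, for $i=1,2,3$,
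\begin{equation}
\epsilon_{E_i}>10.7\meV,\qquad\epsilon_{E_i}\ge0.12\,m_3\qquad(\text{NO}).
\end{equation}
For NO all the $D$ and $E$ textures lie above $9.7\meV\ge\epsilon_0$. Since $\epsilon_T$ grows with $T$, statement (I) follows.

\subsection{$G$ and $L$ textures}

We first determine for which $V$ these textures are unstable, using the criterion of eq.~\eqref{S}.

For $G_0$ the matrix $S$ must be diagonal. The relation $SV^*=V\diag(e^{i\varphi_i})$ then reads $S_{aa}V_{ai}^*=V_{ai}e^{i\varphi_i}$. It says that $V$ can be made real by rephasing, so $\sin\delta=0$. Conversely, for real $V$ we can take $S=1$.

For $G_1,\dots,G_4$ and $L$, either row $\mu$ or row $\tau$ of $S$ contains only $S_{\mu\tau}$. Unitarity requires $|S_{\mu\tau}|=1$, and this in turn makes all four entries in $L$ vanish. The largest possible $|S_{\mu\tau}|$ is $\sum_i|V_{\mu i}||V_{\tau i}|$. It equals one if and only if $|V_{\mu i}|=|V_{\tau i}|$ for all $i$, that is,
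\begin{equation}
s_{23}^2=\tfrac12,\qquad\cos\delta=0 .\label{refl}
\end{equation}
This is the $\mu$--$\tau$ reflection condition \cite{HS}, which is also approached by $B_3$ and $B_4$ at large masses \cite{GL3}. Both eq.~\eqref{refl} and $\sin\delta=0$ occur in the box, so the infimum of $\epsilon_T$ vanishes for the six textures.

We turn to the lower bounds. For $G_0$, twice the sum in eq.~\eqref{eps} is $\sum_a(H_{aa}-|M_{aa}|^2)$. Therefore
\begin{equation}
\epsilon_{G_0}^2\ge\tfrac12(\sigma_e^2+\sigma_\mu^2+\sigma_\tau^2),
\end{equation}
with equality for real $V$, where $\alpha_1=\alpha_2=0$ maximizes the three $|M_{aa}|$ together. For $L$ the sum is $H_{\mu\mu}+H_{\tau\tau}-2|M_{\mu\tau}|^2$, and so
\begin{equation}
\epsilon_L^2=H_{\mu\mu}+H_{\tau\tau}-2\Big(\sum_im_i|V_{\mu i}||V_{\tau i}|\Big)^2\ge\sigma_\mu^2+\sigma_\tau^2 .
\end{equation}
The last step uses $2|V_{\mu i}||V_{\tau i}|\le|V_{\mu i}|^2+|V_{\tau i}|^2$ and $(u+v)^2\le2u^2+2v^2$. It is an equality under eq.~\eqref{refl}.

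The textures $G_0$, $G_1$, $G_2$ and $L$ contain $F_1$, so they satisfy $\epsilon_T\ge\sigma_e$. The case of $G_3$ and $G_4$ is different, because every pair of their zeroes is an allowed texture. For them we use
\[
H_{\mu\tau}=M_{e\mu}M_{e\tau}^*+M_{\mu\mu}M_{\mu\tau}^*+M_{\mu\tau}M_{\tau\tau}^* .
\]
For $G_3$, the Cauchy--Schwarz inequality gives
\[
|H_{\mu\tau}|^2\le\epsilon_{G_3}^2\,(|M_{e\tau}|^2+2|M_{\mu\tau}|^2)\le\epsilon_{G_3}^2\,(H_{\mu\mu}+H_{\tau\tau})\le2\epsilon_{G_3}^2\mx^2 ,
\]
and the same holds for $G_4$. On the other hand, $|H_{\mu\tau}|\ge|\Delta_{31}|c_{13}^2s_{23}c_{23}-\Delta_{21}/2\ge0.46\,|\Delta_{31}|$, and $\mx\le1.017\,(m_1+m_3)$ in both orderings. Hence
\begin{equation}
\epsilon_{G_3},\,\epsilon_{G_4}\ge\frac{|H_{\mu\tau}|}{\sqrt2\,\mx}\ge0.31\,|m_3-m_1| .
\end{equation}
Together with eq.~\eqref{cmp}, this completes the proof of (II). Table~\ref{tab:nine} collects the bounds.

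\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Texture & lower bound on $\epsilon_T^2$ & attained & $m_\ell\,\epsilon_T$ (meV$^2$)\\
\hline\hline
$F_1$ & $\sigma_e^2$ & always & 183\\
$F_2$, $F_3$ & $\sigma_\mu^2$, $\sigma_\tau^2$ & always & 615\\
$G_0$ & $(\sigma_e^2+\sigma_\mu^2+\sigma_\tau^2)/2$ & $\sin\delta=0$ & 628\\
$G_1$, $G_2$ & $\sigma_e^2$ & eq.~\eqref{sat} and its $\mu\leftrightarrow\tau$ image & 183\\
$G_3$, $G_4$ & $|H_{\mu\tau}|^2/2\mx^2$ & -- & 850--869\\
$L$ & $\sigma_\mu^2+\sigma_\tau^2$ & eq.~\eqref{refl} & 869\\
\hline
\end{tabular}
\caption{The nine unstable textures. The last column is the value at large $m_\ell$ for NO with $s_{12}^2=0.309$, $s_{13}^2=0.022$, $\Delta_{21}=75\meV^2$ and $\Delta_{31}=2510\meV^2$. We take $s_{23}^2=1/2$ and $\cos\delta=0$, except that $\sin\delta=0$ for $G_0$ and that $\theta_{23}$, $\delta$ follow the third column for $G_{1,2}$. For $G_{3,4}$ the upper end comes from $\epsilon_{G_{3,4}}\le\epsilon_L$.}
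\label{tab:nine}
\end{table}

\subsection{Three or more zeroes}

In view of (II), the inequality in (III) has to be checked only in the first group. For NO it follows from (I), because $\sigma_e$ is largest at $m_1=0$, where $\sigma_e^2\le H_{ee}=\epsilon_0^2$.

For IO, eqs.~\eqref{auxIO} and \eqref{tri} give $\sigma_e<0.17\,m_1$. Textures containing $ee$ are then covered by eq.~\eqref{eeIO}. Any other texture in the group contains $D_1$ or $D_2$, hence $\mu\tau$. If it also contains $e\mu$ or $e\tau$, it contains $F_2$ or $F_3$, and eq.~\eqref{cmp} applies. Only $T=\{\mu\mu,\mu\tau,\tau\tau\}$ remains. Computing $H_{\mu\mu}+H_{\tau\tau}-H_{ee}$ in two ways,
\[
|M_{\mu\mu}|^2+2|M_{\mu\tau}|^2+|M_{\tau\tau}|^2=|M_{ee}|^2+\sum_im_i^2\,(1-2|V_{ei}|^2).
\]
Since $m_2\ge m_1$ and $|V_{e2}|^2,|V_{e3}|^2<1/2$, the last sum is at least $2s_{13}^2m_1^2>0$. Equation~\eqref{eeIO} then gives $\epsilon_T\ge0.28\,m_1/\sqrt2>\sigma_e$.

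To show that the bound is reached, take $\alpha_1=\alpha_2=-2\delta$, so that $|M_{e\mu}|^2+|M_{e\tau}|^2=\sigma_e^2$ for all $\theta_{23}$ and $\delta$. With these phases $N_{ij}=e^{-2i\delta}n_{ij}$, where the $n_{ij}$ are real and independent of $\theta_{23}$ and $\delta$, and $W=c_{13}^2m_3+s_{13}^2n_{11}$. Equation~\eqref{entries} becomes
\[
M_{\mu\mu}=c_{23}^2e^{-2i\delta}\left(Wz^2-2s_{13}n_{12}z+n_{22}\right),\qquad z=e^{i\delta}\tan\theta_{23},
\]
which vanishes for
\begin{equation}
\tan^2\theta_{23}=\frac{n_{22}}{W},\qquad\cos\delta=\frac{s_{13}n_{12}}{\sqrt{n_{22}W}} .\label{sat}
\end{equation}
Both $n_{22}$ and $W$ are weighted averages of the masses. For $m_\ell\ge47\meV$ we have $\mx\le\frac32m_\ell$, so $\tan^2\theta_{23}\in[2/3,3/2]$ and $|\cos\delta|<1$. The point lies in the box and has $\epsilon_{G_1}=\sigma_e$. The case of $G_2$ follows by $\mu\leftrightarrow\tau$, and (III) is proved.

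\section{Approximate texture zeroes and the mass scale}\label{sec:limits}

An unstable texture can be revived only by raising $m_\ell$, so any limit $m_\ell\le m_*$ turns into a minimal breaking. Dropping the term $(i,j)=(1,2)$ in eq.~\eqref{sigma} gives $\sigma_e\ge s_{13}c_{13}\min_{i=1,2}|m_3-m_i|$. The mass difference decreases with $m_\ell$, and its smallest value in the box is reached for NO. Hence, in both orderings,
\begin{equation}
\sigma_e\ge0.14\left(\sqrt{m_*^2+2400\meV^2}-\sqrt{m_*^2+79\meV^2}\right).\label{floor}
\end{equation}
By (I)--(III), all 50 forbidden textures have $\epsilon_T\ge\sigma_e$ for NO and $\epsilon_T\ge\min(\sigma_e,4.1\meV)$ for IO. The resulting bounds are in table~\ref{tab:limits}, where $\Sigma=m_1+m_2+m_3$.

These bounds apply directly to the fit. Suppose that each zero has an independent tolerance of at most $\lambda$, and that the $3\sigma$ intervals of the oscillation fit lie in the box. Outside the box the oscillation $\Delta\chi^2$ is above 9, and inside it the penalty is at least $\epsilon_T^2/\lambda^2$. Thus, for the masses allowed by each limit,
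\begin{equation}
\chi^2\ge\min\left(9,\ \epsilon_{\min}^2/\lambda^2\right),
\end{equation}
measured from the best oscillation fit in the same ordering.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Limit & $m_*$ (meV) & $\epsilon_{\min}$ (meV) & $\chi^2\ge9$ for $\lambda$ (meV) up to\\
\hline\hline
$\beta$ decay, $m_\beta<0.45$ eV \cite{KATRIN} & 450 & 0.35 & 0.11\\
Cosmology as used in \cite{ASS} & 60 & 2.3 & 0.75\\
$\Sigma<0.12$ eV \cite{Planck} & 31 & 3.6 & 1.2\\
$\Sigma<0.0642$ eV \cite{DESI} (NO only) & 5.2 & 5.4 & 1.8\\
\hline
\end{tabular}
\caption{Lower bounds $\epsilon_{\min}$ on the breaking of all the 50 forbidden textures, from eq.~\eqref{floor}. The cosmological limits assume $\Lambda$CDM.}
\label{tab:limits}
\end{table}

We can now compare with ref.~\cite{ASS}, where $m_\ell$ was scanned up to $1$~eV. At that mass table~\ref{tab:nine} gives a penalty of about $3.4$ for $F_1$ with $\lambda=0.1\meV$, and about $0.4$ for $F_3$ with $\lambda=1\meV$. This accounts for the good fits found there. The first of them is now removed by the $\beta$-decay limit alone. With $\lambda=1\meV$, no forbidden texture reaches $\chi^2<9$ once $\Sigma<0.12$~eV.

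Finally, the last limit in table~\ref{tab:limits} implies $m_2<10.3\meV$. The triangle inequality for a single entry \cite{GL2} then gives
\[
|M_{\mu\mu}|,\,|M_{\tau\tau}|\ge0.39\,m_3-0.61\,m_2>12.8\meV ,
\]
and each $B$ or $C$ texture contains one of these entries. Under that limit, $A_1$ and $A_2$ are the only textures with two or more zeroes that can hold to better than $5.4\meV$.

\section{Conclusions}\label{sec:concl}

For any set of approximate homogeneous linear relations among the entries of the Majorana mass matrix, the minimum of the penalty over the two Majorana phases is given by eqs.~\eqref{Pexact} and \eqref{root}. It is convex in the squared masses and comes with a certificate that is easy to check. The minimization over the mixing matrix is not covered by this convexity, and for the zero textures we have handled it with inequalities valid in the whole box.

The forbidden textures are completely classified:

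-- Forty-one are stable at every mass scale. They must be broken by at least $8.2\meV$ (NO) or $4.1\meV$ (IO), and by at least $8\%$ of the largest mass.

-- Nine are unstable. The three $F$ textures are so for any mixing, the diagonal matrix only if $\sin\delta=0$, and the $L_\mu-L_\tau$ matrix and its four three-zero subsets only for maximal $\theta_{23}$ and maximal CP violation. In those cases the required breaking falls as $1/m_\ell$, with the coefficients of table~\ref{tab:nine}.

-- No three entries can be smaller, in quadrature, than $\sigma_e$, and this bound is attained.

The preference for $A_1$ and $A_2$ found with exact zeroes is therefore robust against perturbations of a few meV, provided that the strongest cosmological limit holds. Conversely, a model that breaks one of the nine unstable textures only slightly predicts quasi-degenerate neutrinos, with a lower limit on their mass that follows from eq.~\eqref{floor}.

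\end{document}
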